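\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbf A}
\newcommand{\Cl}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\HC}{\mathcal H_n^c}
\newcommand{\HCa}{\mathcal H_{n,\mathbf A}^c}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\widetilde g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[A short proof of the Frobenius character formula]
{A short proof of the Frobenius character formula and spin generic degrees for Hecke-Clifford algebra}
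\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Frobenius type formula of Wan and Wang for the irreducible characters of
the Hecke-Clifford algebra is given a short proof, which uses neither quantum
groups nor tensor spaces. The formula is deduced from its classical case by
combining a Newton identity for Hecke symmetrizers with the fact that the
rank of an idempotent does not change under deformation. The integral
classification of trace functions also receives a short proof, and the Schur
elements and spin generic degrees follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

The characters of the Hecke algebra of the symmetric group are described by a
deformation of the Frobenius formula, which Ram \cite{Ram} derived from
Schur-Jimbo duality. In the spin theory initiated by Schur \cite{Sch}, the
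corresponding algebra is the Hecke-Clifford algebra $\HC$ of Olshanski
\cite{Ol}. Its simple modules were constructed by Jones and Nazarov
\cite{JN}, and their characters $\zeta^\la$ are indexed by the strict
partitions $\la$ of $n$.

Wan and Wang \cite{WW} found the Frobenius formula for $\zeta^\la$. They also
determined the trace functions on $\HC$, and applied both results to compute
Schur elements and spin generic degrees. Their proof of the formula invokes
the dualities of Sergeev and Olshanski. It then evaluates Olshanski's
$R$-matrix on basis vectors in eight cases, and sums the diagonal entries of
a Coxeter element on a tensor superspace. We know of no other proof in the
literature; later work of Jing and Liu \cite{JL1,JL2} takes the formula as
its starting point. Schur elements have also been studied through the
representation theory of cyclotomic Hecke-Clifford algebras, by Li and Shi
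\cite{LS,Shi}.

\subsection{}

The purpose of this paper is to prove the Frobenius formula
\cite[Theorem~3.7]{WW} by two short lemmas. We also prove, in full
generality, the theorems on trace functions, Schur elements and generic
degrees \cite[Theorems~4.7, 4.8, 5.8, 5.10]{WW}. No result of \cite{WW} is
assumed. The translation to spin Hecke algebras in \cite[Section~6]{WW} is
not revisited.

\subsection{}

Let us explain the method. The character value of a parabolic symmetrizer is
the rank of an idempotent. It is therefore independent of the parameter $v$,
and can be read off at $v=1$ (Lemma~\ref{lem:rank}). Modulo commutators, the
standard elements $T_{w_\mu}$ are linear combinations of these symmetrizers,
with coefficients governed by a Newton identity (Lemma~\ref{lem:Newton}). The
symmetric functions in the Frobenius formula satisfy the same identity by
their definition, and this finishes the proof
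(Theorem~\ref{thm:Frobenius}). Apart from standard facts on symmetric
functions, we need only the two results which define $\zeta^\la$: the
classical description of the characters at $v=1$, and the fact that they
deform.

The Newton identity is due to Morton \cite[Theorem~3.6]{Mo}, who proved it in
the Homfly skein of the annulus. Our proof of it is an algebraic form of his
recursion. Passing through parabolic subalgebras to compute characters of the
ordinary Hecke algebra is also a familiar idea; see Starkey's rule
\cite[Section~9.2]{GP} and \cite{Ko,La}. What we add is the observation that
these ideas compute the characters of $\HC$, with no calculation involving
the Clifford generators.

For trace functions, we adapt the reduction used for Markov traces in
\cite{J}, and then work modulo shorter words. The remaining sign arguments
are those which detect split conjugacy classes at $v=1$ (cf.
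\cite[Chapter~3]{CW}), and they occur in \cite[Section~4]{WW} as well. The
idea of obtaining Schur elements by principal specialization of the Frobenius
formula belongs to \cite{WW}, and we retain it. As in that paper, the answer
is put in product form by a known hook formula for Schur $Q$-functions.

\subsection{}

Section~\ref{sec:prelim} fixes notation and states the background results.
The Frobenius formula is proved in Section~\ref{sec:char}. Trace functions
are classified in Section~\ref{sec:trace}, and Section~\ref{sec:degree}
treats Schur elements and generic degrees.

\section{The Hecke-Clifford algebra and Schur $Q$-functions}
\label{sec:prelim}

This section collects the definitions and the known facts on which the
Frobenius formula rests.

\subsection{The Schur $Q$-functions}

Write $\SP_n$ and $\OP_n$ for the sets of partitions of $n$ into distinct
parts and into odd parts, respectively. Let $\ell(\la)$ be the number of
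parts of $\la$, and let $\delta(\la)\in\{0,1\}$ be its residue modulo $2$.
Let $p_r$ be the power sums in $x=(x_1,x_2,\ldots)$, and put
\begin{equation}\label{eq:q}
q(t)=\sum_{r\ge0}q_r(x)t^r=\prod_i\frac{1+tx_i}{1-tx_i}
=\exp\Big(\sum_{r\text{ odd}}\frac{2p_rt^r}{r}\Big).
\end{equation}
The Schur $Q$-functions $Q_\la$, for $\la$ strict, satisfy the Cauchy
identity \cite[III.8]{Mac}
\begin{equation}\label{eq:Cauchy}
\sum_{\la}2^{-\ell(\la)}Q_\la(x)Q_\la(y)=\prod_j q(y_j).
\end{equation}

Let $v$ be an indeterminate, and set $[k]=1+v+\cdots+v^{k-1}$. The symmetric
functions $\tg_r=\tg_r(x;v)$ of \cite{WW} are defined by
\begin{equation}\label{eq:g}
1+(v-1)\sum_{r\ge1}\tg_rt^r=\frac{q(vt)}{q(t)}
=\prod_i\frac{1-tx_i}{1+tx_i}\cdot\frac{1+vtx_i}{1-vtx_i}.
\end{equation}
Multiplying by $q(t)$ and comparing coefficients, we get the recursion
\begin{equation}\label{eq:grec}
[n]\,q_n=\sum_{k=1}^n q_{n-k}\,\tg_k\qquad(n\ge1).
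\end{equation}
For a composition $\mu$ we write $\tg_\mu=\prod_i\tg_{\mu_i}$, and similarly
$q_\mu$ and $p_\mu$.

\subsection{The algebra $\HC$}

Let $\K$ be an algebraic closure of $\C(v)$; any splitting field would serve
equally well. The Hecke algebra $\cH_n$ over $\K$ has generators
$T_1,\ldots,T_{n-1}$, which satisfy the braid relations and
$(T_i-v)(T_i+1)=0$. The Hecke-Clifford superalgebra $\HC$ is obtained by
declaring the $T_i$ even and adjoining odd generators $c_1,\ldots,c_n$, with
\begin{gather*}
c_i^2=1,\qquad c_ic_j=-c_jc_i\quad(i\ne j),\\
T_ic_i=c_{i+1}T_i,\qquad T_ic_j=c_jT_i\quad(j\ne i,i+1).
\end{gather*}
For $I\subseteq\{1,\ldots,n\}$, let $C_I$ be the product of the $c_i$,
$i\in I$, in increasing order. The elements $T_\sigma C_I$, with
$\sigma\in S_n$, form a basis of $\HC$ \cite[Proposition~2.1]{JN}. Setting
$v=1$ gives the complex superalgebra $\mathfrak H_n^c$, the semidirect
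product of a Clifford algebra with $S_n$. We write $s_i=(i,i+1)$.

The embedding $\cH_m\otimes\cH_n\to\cH_{m+n}$, which sends
$T_i\otimes1\mapsto T_i$ and $1\otimes T_j\mapsto T_{m+j}$, is denoted by
$a\otimes b\mapsto a\times b$. For a composition
$\mu=(\mu_1,\ldots,\mu_\ell)$ of $n$, put
\[
t_r=T_1T_2\cdots T_{r-1}\in\cH_r,\qquad
T_{w_\mu}=t_{\mu_1}\times\cdots\times t_{\mu_\ell}\in\cH_n .
\]
The permutation $w_\mu$ is a product of cycles $(a,a+1,\ldots,b)$ on
consecutive intervals of sizes $\mu_1,\ldots,\mu_\ell$. We call these
intervals the \emph{blocks} of $\mu$.

\subsection{The irreducible characters}

Modules over superalgebras are $\Z_2$-graded, and characters are ordinary
traces. In particular, characters vanish on odd elements. Denote by
$\rho(\sigma)$ the cycle type of $\sigma\in S_n$. The following is the form
taken by Schur's theorem \cite{Sch} for $\mathfrak H_n^c$; see \cite{Jo},
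\cite[Section~3]{WW2} or \cite[Chapter~3]{CW}.

\begin{proposition}\label{prop:Schur}
The superalgebra $\mathfrak H_n^c$ is semisimple. Its simple modules
$U_1^\la$ are indexed by $\la\in\SP_n$, and their characters $\zeta_1^\la$
satisfy
\begin{equation}\label{eq:Schur}
\frac1{n!}\sum_{\sigma\in S_n}\zeta_1^\la(\sigma)\,p_{\rho(\sigma)}
=2^{-\frac{\ell(\la)-\delta(\la)}2}Q_\la .
\end{equation}
\end{proposition}

The sum in \eqref{eq:Schur} is often restricted to $\rho(\sigma)\in\OP_n$,
since the other terms are zero.

Fix an extension to $\K$ of the place $v=1$ of $\C(v)$. The next statement,
an instance of the Tits deformation principle, defines the characters
$\zeta^\la$.

\begin{proposition}[{\cite[Section~6]{JN}}]\label{prop:JN}
The superalgebra $\HC$ is semisimple. Its simple modules $U^\la$,
$\la\in\SP_n$, can be labelled so that their characters $\zeta^\la$
specialize to $\zeta_1^\la$. That is, $\zeta^\la(T_\sigma C_I)$ is regular at
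$v=1$, with value $\zeta_1^\la(\sigma C_I)$. The module $U^\la$ has type
$\mathtt M$ if $\delta(\la)=0$, and type $\mathtt Q$ if $\delta(\la)=1$.
\end{proposition}

The types play no role until Section~\ref{sec:degree}, where their meaning is
recalled.

\section{The Frobenius character formula}
\label{sec:char}

In this section we compute, first on symmetrizers and then on the elements
$T_{w_\mu}$, the generating function
\begin{equation}\label{eq:F}
F(h)=\sum_{\la\in\SP_n}2^{-\frac{\ell(\la)+\delta(\la)}2}\,
\zeta^\la(h)\,Q_\la(x)\qquad(h\in\HC).
\end{equation}

\subsection{Character values on symmetrizers}

Let $P_k=[1][2]\cdots[k]$. The symmetrizer
\[
e_k=P_k^{-1}\sum_{\sigma\in S_k}T_\sigma\in\cH_k
\]
is an idempotent, with $T_ie_k=e_kT_i=ve_k$ for $i<k$. By convention $e_0$ is
the unit of $\cH_0=\K$. For a composition $\alpha$ of $n$, set
$e_\alpha=e_{\alpha_1}\times e_{\alpha_2}\times\cdots\in\cH_n$.

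\begin{lemma}\label{lem:rank}
For every composition $\alpha$ of $n$, we have $F(e_\alpha)=q_\alpha$.
\end{lemma}

\begin{proof}
Since $e_\alpha$ is idempotent, $\zeta^\la(e_\alpha)$ is an integer, and so
it equals its own value at $v=1$. The coefficients of $e_\alpha$ are regular
at $v=1$, where $e_\alpha$ becomes the averaging operator of the Young
subgroup $S_\alpha$. Hence $\zeta^\la(e_\alpha)=\dim(U_1^\la)^{S_\alpha}$.

For any $S_n$-module, the dimension of the $S_\alpha$-invariants is the
coefficient of the monomial $y^\alpha$ in its Frobenius characteristic
\cite[I.7]{Mac}. By \eqref{eq:Schur}, $\zeta^\la(e_\alpha)$ is thus the
coefficient of $y^\alpha$ in $2^{-(\ell(\la)-\delta(\la))/2}Q_\la(y)$.
Consequently $F(e_\alpha)$ is the coefficient of $y^\alpha$ in
\eqref{eq:Cauchy}, which is $q_\alpha$.
\end{proof}

\subsection{A Newton identity}

For an algebra $H$, let $[H,H]$ be the span of the ordinary commutators
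$ab-ba$. Since $[a,a']\times b=[a\times b,a'\times1]$, and likewise in the
second factor, the operation $\times$ makes
\[
\mathcal R=\bigoplus_{n\ge0}\cH_n/[\cH_n,\cH_n]
\]
a graded associative algebra with unit $\bar e_0$. Here a bar denotes the
image in $\mathcal R$.

\begin{lemma}[{Morton \cite{Mo}}]\label{lem:Newton}
For $n\ge1$, the following holds in $\mathcal R$:
\begin{equation}\label{eq:Newton}
[n]\,\bar e_n=\sum_{k=1}^n\bar e_{n-k}\,\bar t_k .
\end{equation}
\end{lemma}

\begin{proof}
Regard $e_k$ as an element of $\cH_n$ for $1\le k\le n$. For $k\ge2$, the
decomposition of $S_k$ into left cosets of $S_{k-1}$ gives
\[
[k]e_k=(1+T_{k-1}+T_{k-2}T_{k-1}+\cdots+T_1\cdots T_{k-1})\,e_{k-1}.
\]
Multiply on the left by $e_{k-1}$, which fixes $e_k$ and turns each of
$T_1,\ldots,T_{k-2}$ into $v$. The result is
\begin{equation}\label{eq:sym}
[k]e_k=e_{k-1}+[k-1]\,e_{k-1}T_{k-1}e_{k-1}.
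\end{equation}

Put $a_k=[k]\,e_kT_kT_{k+1}\cdots T_{n-1}$, so that $a_1=t_n$ and
$a_n=[n]e_n$. As $e_{k-1}$ commutes with $T_k,\ldots,T_{n-1}$, equation
\eqref{eq:sym} yields
\[
a_k=e_{k-1}\times t_{n-k+1}+a_{k-1}e_{k-1}.
\]
Modulo commutators, the last term equals $e_{k-1}a_{k-1}=a_{k-1}$. Therefore
$\bar a_k-\bar a_{k-1}=\bar e_{k-1}\bar t_{n-k+1}$, and we sum over
$2\le k\le n$.
\end{proof}

\subsection{The formula}

We can now prove the main theorem of \cite{WW}.

\begin{theorem}\label{thm:Frobenius}
For every partition, or more generally composition, $\mu$ of $n$,
\[
\tg_\mu(x;v)=\sum_{\la\in\SP_n}2^{-\frac{\ell(\la)+\delta(\la)}2}\,
Q_\la(x)\,\zeta^\la(T_{w_\mu}).
\]
\end{theorem}

\begin{proof}
The maps $F$ vanish on commutators, so they define a linear map on
$\mathcal R$, with $F(\bar e_0)=1$. Let $\mathcal E\subseteq\mathcal R$ be
the subalgebra generated by the $\bar e_k$. It is spanned by the products
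$\bar e_\alpha$, so Lemma~\ref{lem:rank} shows that $F$ is multiplicative on
$\mathcal E$, with $F(\bar e_k)=q_k$.

The last term of \eqref{eq:Newton} is $\bar t_n$, and the last term of
\eqref{eq:grec} is $\tg_n$. Comparing these two recursions, we find by
induction on $n$ that $\bar t_n\in\mathcal E$ and $F(\bar t_n)=\tg_n$. Hence
$F(T_{w_\mu})=F(\bar t_{\mu_1}\cdots\bar t_{\mu_\ell})=\tg_\mu$.
\end{proof}

\begin{remark}
The same argument gives Ram's formula \cite{Ram}, which was not used above.
One replaces $F(h)$ by $\sum_\la\chi^\la(h)s_\la$, where the $\chi^\la$ are
the irreducible characters of $\cH_n$ and the $s_\la$ are Schur functions,
and one replaces $q(t)$ by $\prod_i(1-tx_i)^{-1}$.
\end{remark}

\section{Trace functions over the integral form}
\label{sec:trace}

In this section we find a basis for the even part of the cocenter, over the
ring $\A=\Z[\frac12][v,v^{-1}]$.

\subsection{Two reductions}

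Let $H=\HCa$ be the $\A$-subalgebra of $\HC$ generated by the $T_i$ and the
$c_j$. Let $\Cl$ be its subalgebra generated by the $c_j$, and $H_k$ the one
generated by $T_1,\ldots,T_{k-1}$. The group $S_n$ acts on $\Cl$ by permuting
the generators.

From $T_ic_i=c_{i+1}T_i$ and $vT_i^{-1}=T_i-v+1$ we obtain
$T_ic_{i+1}=c_iT_i+(v-1)(c_{i+1}-c_i)$. It follows that
\begin{equation}\label{eq:twist}
cT_i-T_i\,s_i(c)\in\Cl\qquad(c\in\Cl),
\end{equation}
because this holds for the generators of $\Cl$ and is preserved under
products. In particular $H_k\Cl=\Cl H_k$ and $H=H_n\Cl$, where a product of
submodules means the span of the products.

For $J\subseteq\{1,\ldots,n-1\}$, let $T_J$ be the product of the $T_j$,
$j\in J$, in increasing order. The elements $T_J$ are exactly the elements
$T_{w_\ga}$, for $\ga$ a composition of $n$.

\begin{lemma}\label{lem:red1}
We have $H=\sum_JT_J\Cl+[H,H]$.
\end{lemma}

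\begin{proof}
Put $M_k=\sum_{J\subseteq\{k,\ldots,n-1\}}H_kT_J\Cl$, so that $M_n=H$ and
$M_1=\sum_JT_J\Cl$. It suffices to show that $M_k\subseteq M_{k-1}+[H,H]$ for
$k\ge2$. The coset decomposition of $S_k$ gives
$H_k=H_{k-1}+H_{k-1}T_{k-1}H_{k-1}$. For $J\subseteq\{k,\ldots,n-1\}$, the
algebra $H_{k-1}$ commutes with $T_J$, and so
\[
H_{k-1}T_{k-1}H_{k-1}T_J\Cl=H_{k-1}T_{k-1}T_J\Cl H_{k-1}
\subseteq H_{k-1}T_{k-1}T_J\Cl+[H,H].
\]
The required inclusion follows.
\end{proof}

\begin{lemma}\label{lem:red2}
Let $T_J=T_{w_\ga}$, and let $|I|$ be even. Modulo
$[H,H]+\sum_{J'\subsetneq J}T_{J'}\Cl$, the element $T_JC_I$ is congruent
either to $0$ or to $\pm T_{w_\nu}$ for some $\nu\in\OP_n$.
\end{lemma}

\begin{proof}
Write $w=w_\ga$, and denote the congruence by $\equiv$. Moving $c$ through
$T_J$ by means of \eqref{eq:twist}, we get
\begin{equation}\label{eq:rotate}
T_J\,ac\equiv c\,T_Ja\equiv T_J\,w^{-1}(c)\,a\qquad(a,c\in\Cl).
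\end{equation}

(i) Suppose that $|I\cap B|$ is odd for some block $B$ of $\ga$. Then
$T_JC_I=\pm XY$, where $X$ collects the factors belonging to $B$, and $Y$
those belonging to the other blocks. Each of $X$ and $Y$ contains an odd
number of Clifford generators, so $YX=-XY$. Thus $XY=\frac12[X,Y]\equiv0$.

(ii) Otherwise $C_I$ is, up to sign, a product of pairs $c_ic_{i+1}$ with $i$
and $i+1$ in a common block. For such a pair $w^{-1}(c_{i+1})=c_i$. If $a$ is
any monomial in $\Cl$, then \eqref{eq:rotate} gives
$T_Jac_ic_{i+1}\equiv T_Jc_iac_i=\pm T_Ja$. Removing the pairs one at a time,
we obtain $T_JC_I\equiv\pm T_J$. It remains to treat $T_J$.

(iii) If a block $B$ has even size, then $w^{-1}(C_B)=-C_B$. Taking
$a=C_B^{-1}$ and $c=C_B$ in \eqref{eq:rotate} gives $T_J\equiv-T_J$, whence
$T_J\equiv0$.

(iv) If all blocks have odd size, let $\nu\in\OP_n$ be the rearrangement of
$\ga$. Choose $d\in S_n$ which carries the blocks of $\ga$ onto those of
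$\nu$ and is increasing on each block. For $i\in J$, the permutation
$ds_i=s_{d(i)}d$ is longer than $d$, so $T_dT_i=T_{d(i)}T_d$. Hence
$T_J\equiv T_dT_JT_d^{-1}=T_{w_\nu}$.
\end{proof}

\subsection{The space of trace functions}

A \emph{trace function} on $H$ is an $\A$-linear map $H\to\A$ which vanishes
on $[H,H]$ and on odd elements.

\begin{theorem}\label{thm:trace}
The $\A$-module $(\HCa/[\HCa,\HCa])_{\bar0}$ is free, and the images of
$T_{w_\nu}$, $\nu\in\OP_n$, form a basis. In particular, there is a unique
trace function with any prescribed values in $\A$ on these elements.
\end{theorem}

\begin{proof}
All the submodules in Lemmas~\ref{lem:red1} and~\ref{lem:red2} are graded, so
we may take even parts. These lemmas and induction on $|J|$ then show that
the images span.

If $\sum_\nu a_\nu T_{w_\nu}\in[H,H]$, then $\sum_\nu a_\nu\tg_\nu=0$ by
Theorem~\ref{thm:Frobenius}. By \eqref{eq:q} and \eqref{eq:g}, $\tg_\nu$ is
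polynomial in $v$, with value $2^{\ell(\nu)}p_\nu$ at $v=1$ for
$\nu\in\OP_n$. If some $a_\nu$ were nonzero, we could cancel the largest
common power of $v-1$ and set $v=1$. This would contradict the linear
independence of the $p_\nu$.
\end{proof}

\section{Schur elements and spin generic degrees}
\label{sec:degree}

This section derives the remaining results by specializing
Theorem~\ref{thm:Frobenius}, following the idea of \cite[Section~5]{WW}.

\subsection{Symmetrizing trace forms}

A trace function $\phi$ on $\HC$ is \emph{symmetrizing} if the form
$(a,b)\mapsto\phi(ab)$ is nondegenerate. Given homogeneous dual bases $\{b\}$
and $\{b^\vee\}$, the \emph{Schur element} $c^\la$ is the scalar such that
\[
\sum_b b^\vee fb=c^\la\tr(f)\,\mathrm{id}
\]
for all even linear operators $f$ on $U^\la$. The left side does not depend
on the choice of basis. The following computation is standard; compare
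\cite[Section~7.2]{GP} and \cite[Proposition~5.4]{WW}.

\begin{lemma}\label{lem:weights}
If $\phi=\sum_\la u_\la\zeta^\la$ with all $u_\la\ne0$, then $\phi$ is
symmetrizing, and $c^\la=(2^{\delta(\la)}u_\la)^{-1}$.
\end{lemma}

\begin{proof}
The simple components of $\HC$ are mutually orthogonal, so we consider them
one at a time. In type $\mathtt M$ the component is
$\operatorname{End}_\K(U^\la)$. The basis of matrix units $E_{ij}$ has dual
basis $E_{ji}/u_\la$, and $\sum_{i,j}E_{ji}fE_{ij}=\tr(f)\,\mathrm{id}$.

In type $\mathtt Q$ the component is $M_m(\K)\otimes(\K\oplus\K c)$, with $c$
odd and $c^2=1$, and it acts on $U^\la=\K^m\otimes(\K\oplus\K c)$. The basis
$E_{ij}c^a$, $a=0,1$, has dual basis $E_{ji}c^a/(2u_\la)$. For
$f=\operatorname{diag}(f_0,f_1)$, the operator $\sum_{i,j}E_{ji}fE_{ij}$ acts
on the two graded pieces by the scalars $\tr f_0$ and $\tr f_1$. Adding its
conjugate by $c$ gives $\tr(f)\,\mathrm{id}$.
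\end{proof}

\subsection{The Schur elements for $\gimel$}

By Theorem~\ref{thm:trace}, there is a unique trace function $\gimel$ on
$\HCa$ with
\begin{equation}\label{eq:gimel}
\gimel(T_{w_\nu})=\Big(\frac{v-1}2\Big)^{n-\ell(\nu)}\qquad(\nu\in\OP_n).
\end{equation}
We extend it linearly to $\HC$.

For a symmetric function $f$, write $f(v^\bullet)$ for its image under the
homomorphism $p_r\mapsto(1-v^r)^{-1}$, that is, its value at
$x=(1,v,v^2,\ldots)$. For $\la\in\SP_n$, let $n(\la)=\sum_i(i-1)\la_i$, and
let $\la^*=\{(i,j)\mid i\le j<i+\la_i\}$ be the shifted diagram. The cell
$\Box=(i,j)$ has content $c_\Box=j-i$. Its shifted hook length $h^*_\Box$
counts the cell itself, the cells to its right in row $i$, the cells below it
in column $j$, and all cells of row $j+1$. We quote the following identity
from \cite[Theorem~B]{WW1}; another form of it appears in \cite{Ro}:
\begin{equation}\label{eq:hook}
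Q_\la(v^\bullet)=v^{n(\la)}\prod_{\Box\in\la^*}
\frac{1+v^{c_\Box}}{1-v^{h^*_\Box}} .
\end{equation}

\begin{theorem}\label{thm:Schurelem}
Formula \eqref{eq:gimel} holds for all partitions $\nu$ of $n$. The trace
function $\gimel$ is symmetrizing on $\HC$, and its Schur elements are
\[
c^\la=\frac{2^{n+\frac{\ell(\la)-\delta(\la)}2}}{(1-v)^nQ_\la(v^\bullet)}
=\frac{2^{n+\frac{\ell(\la)-\delta(\la)}2}}{v^{n(\la)}(1-v)^n}
\prod_{\Box\in\la^*}\frac{1-v^{h^*_\Box}}{1+v^{c_\Box}} .
\]
\end{theorem}

\begin{proof}
At $x=v^\bullet$, the product in \eqref{eq:g} telescopes to $(1-t)/(1+t)$.
Thus $\tg_r(v^\bullet;v)=2(-1)^r/(v-1)$. By Theorem~\ref{thm:Frobenius}, the
trace function
\[
\Big(\frac{1-v}2\Big)^n\sum_{\la\in\SP_n}
2^{-\frac{\ell(\la)+\delta(\la)}2}Q_\la(v^\bullet)\,\zeta^\la
\]
takes the value $\big(\frac{v-1}2\big)^{n-\ell(\mu)}$ on $T_{w_\mu}$, for
every partition $\mu$ of $n$. It therefore equals $\gimel$, by
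Theorem~\ref{thm:trace}. Now apply Lemma~\ref{lem:weights} and
\eqref{eq:hook}.
\end{proof}

\subsection{Generic degrees and fake degrees}

The \emph{spin generic degree} of $U^\la$ is $D^\la=2^nP_n/c^\la$. Let $N_j$
be the degree $j$ part of the coinvariant algebra of $S_n$ acting on $\C^n$.
The \emph{spin fake degree} is
\[
d^\la(v)=\sum_{j\ge0}v^j\dim\Hom_{\mathfrak H_n^c}
\big(U_1^\la,\operatorname{ind}_{\C S_n}^{\mathfrak H_n^c}N_j\big),
\]
where homomorphisms of both parities are counted.

\begin{corollary}\label{cor:degrees}
For all $\la\in\SP_n$,
\[
D^\la=d^\la(v)=2^{-\frac{\ell(\la)-\delta(\la)}2}\,v^{n(\la)}
\prod_{i=1}^n(1-v^i)\prod_{\Box\in\la^*}
\frac{1+v^{c_\Box}}{1-v^{h^*_\Box}} .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:Schurelem} gives
\[
D^\la=2^{-\frac{\ell(\la)-\delta(\la)}2}Q_\la(v^\bullet)\prod_{i=1}^n(1-v^i),
\]
which is the stated product by \eqref{eq:hook}. By semisimplicity and
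Frobenius reciprocity, $d^\la(v)=\sum_jv^j\dim\Hom_{S_n}(N_j,U_1^\la)$. By
Chevalley's theorem, the graded trace of $\sigma$ on the coinvariant algebra
is $p_{\rho(\sigma)}(v^\bullet)\prod_{i=1}^n(1-v^i)$. Hence
\[
d^\la(v)=\prod_{i=1}^n(1-v^i)\cdot\frac1{n!}\sum_{\sigma\in S_n}
\zeta_1^\la(\sigma)\,p_{\rho(\sigma)}(v^\bullet),
\]
and this equals $D^\la$ by \eqref{eq:Schur}.
\end{proof}

The closed formula for $d^\la(v)$ was first obtained in
\cite[Theorem~A]{WW1}.

\end{document}
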